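\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Maximums on Trees by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jelenkovi\'c and Olvera-Cravioto proved that the minimal/endogenous solution of
$$R\stackrel{\mathcal{D}}{=}\left(\bigvee_{i=1}^N C_iR_i \right)\vee Q$$
satisfies $P(R>t)\sim Ht^{-\alpha}$ under Cram\'er-type conditions, with $H>0$ exactly when $P(Q>0)>0$. We give a short proof of their full theorem whose only outside ingredient is Blackwell's renewal theorem. Viewing the recursion as a knockout tournament and counting its losers yields an exact formula for $P(R>t)$, from which the limit follows at once. Positivity of $H$ follows from a union bound after thinning the players. The proof also shows that their additional moment conditions on the weights are not needed for the limit, and that for positivity they can be replaced by an $L\log L$ condition, which is necessary.
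\end{abstract}

\section{Introduction}

The maximum recursion on trees is the distributional equation
\begin{equation} \label{eq:Max}
R \stackrel{\mathcal{D}}{=} \left(\bigvee_{i=1}^N C_i R_i \right) \vee Q.
\end{equation}
Here $Q$ is real, $N\in\mathbb{N}\cup\{\infty\}$, the weights $C_i$ are nonnegative, and the $R_i$ are i.i.d.\ copies of $R$, independent of the vector $(Q,N,C_1,C_2,\dots)$, whose entries may be arbitrarily dependent. The symbols $\vee$ and $\wedge$ stand for supremum and infimum. Equation \eqref{eq:Max} is the multiplicative form of the high-order Lindley equation of \cite{KKS}; see \cite{AB} for applications and \cite{Biggins} for its family of solutions. For the minimal/endogenous solution, Jelenkovi\'c and Olvera-Cravioto (Theorem~3.4 in \cite{JO15}) showed that if $E[\sum_{i} C_i^\alpha]=1$ and $0<E[\sum_{i} C_i^\alpha\log C_i]<\infty$, then, under moment and nonarithmeticity assumptions,
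\begin{equation} \label{eq:Tail}
P(R>t)\sim Ht^{-\alpha}, \qquad t\to\infty,
\end{equation}
and $H>0$ if and only if $P(Q>0)>0$.

Their proof obtains the limit from the Implicit Renewal Theorem on Trees \cite{JO12a,JO12b}, which extends Goldie's theorem \cite{Goldie}, and verifies its integrability hypothesis through Lemma~4.10 of \cite{JO12b}. Positivity is proved by multiplying $Q$ by a product of auxiliary random variables and then combining a truncation, a bound on a lower-order moment of the solution, and an estimate from \cite{JO12a}. The later proofs that we know of change the measure along a spine. Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP} do this together with a Markov renewal theorem; they require $\sum_i C_i^\alpha>0$ a.s.\ and a logarithmic moment, and keep the moment conditions of \cite{JO15} for positivity. Chen, de Raph\'elis and Ma \cite{CRM} obtain \eqref{eq:Tail} for $Q\equiv1$, with moments beyond $\alpha$, as part of a finer conditional limit theorem. The boundary case $E[\sum_i C_i^\alpha\log C_i]=0$, which is not considered here, is treated in \cite{Madaule,Maslanka}.

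In this paper we prove the whole theorem of \cite{JO15} directly from Blackwell's renewal theorem. Place a player at each node of the tree. At each node the local player meets the winners of the subtrees below it, and only the one with the highest score advances; $R$ is the score of the champion. Every other player loses exactly once, so
\begin{equation} \label{eq:IntroCount}
1(R>t)=\#\{\text{players with score}>t\}-\#\{\text{losers with score}>t\}.
\end{equation}
The means of both counts are expressed through one renewal function. Since the left side is nonnegative, the second mean is dominated by the first, and the integrability that has to be checked in implicit renewal theory becomes automatic. To prove $H>0$ we keep each player with a small probability $p$. This can only lower $R$, and a union bound shows that the losers' contribution to the constant is then $o(p)$, while that of the players is proportional to $p$. No moment of $R$ is estimated, and no smoothing, truncation or spine is needed.

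Several ingredients come from earlier work. The identity for the mean measure of a generation is the classical many-to-one formula \cite{Shi}, counting a tournament by its losers is folklore, and the expectation of our one-node identity \eqref{eq:Local} is the renewal equation that underlies \cite{Goldie,JO12a,JO12b}. The idea of bounding $H$ from below by multiplying $Q$ by an independent bounded factor with unit $\alpha$-moment is due to \cite{JO15}; thinning is a two-valued choice of that factor. A sparse subset of the tree was also used in \cite{BDZ}, to prove positivity for the linear recursion. Our contribution is the use of \eqref{eq:IntroCount} and the union bound for the losers, which together replace the machinery described above.

The argument also identifies the exact condition for positivity: when $P(Q>0)>0$, we have $H>0$ if and only if $E[W\log^+W]<\infty$, where $W=\sum_i C_i^\alpha$. Conditions of this type appear for subcritical branching random walks in \cite{HZ}, and in the study of the finiteness of $R$ in \cite{SB}, but we have not found this equivalence in the literature.

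Section~\ref{S.Model} fixes the notation. Section~\ref{S.Max} contains the complete proof of the theorem of \cite{JO15}, and Section~\ref{S.LlogL} derives the $L\log L$ criterion.

\section{Model description} \label{S.Model}

Let $U=\bigcup_{n\geq0}\mathbb{N}_+^n$ be the set of finite sequences of positive integers. The empty sequence $\emptyset$ is the root, and $({\bf i},j)$ is the $j$th child of ${\bf i}$. Attach to the nodes i.i.d.\ vectors $(Q_{\bf i},N_{\bf i},C_{({\bf i},1)},C_{({\bf i},2)},\dots)$, the one at the root being $(Q,N,C_1,C_2,\dots)$. The tree $\mathcal{T}\subseteq U$ contains the root, and contains $({\bf i},j)$ exactly when ${\bf i}\in\mathcal{T}$ and $j\leq N_{\bf i}$. We set $C_{({\bf i},j)}=0$ for $j>N_{\bf i}$ and define
$$\Pi_\emptyset=1,\qquad \Pi_{({\bf i},j)}=\Pi_{\bf i}\,C_{({\bf i},j)},$$
so that $\Pi_{\bf i}=0$ outside $\mathcal{T}$. The minimal/endogenous solution of \eqref{eq:Max} is
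\begin{equation} \label{eq:R}
R=\bigvee_{{\bf i}\in\mathcal{T}}\Pi_{\bf i}Q_{\bf i}.
\end{equation}

If $X$ is a function of all the vectors, we write $X_{\bf i}$ for the same function computed with ${\bf i}$ as the root. It has the law of $X$, and it is independent of $\Pi_{\bf i}$, which involves only the vectors at the strict ancestors of ${\bf i}$. With this notation, \eqref{eq:Max} holds along every sample path. We let $\mathcal{F}=\sigma(Q,N,C_1,C_2,\dots)$. Expressions of the form $xf(a/x)$ and $x\log x$ are taken to be zero at $x=0$.

\section{The maximum recursion} \label{S.Max}

Taking powers commutes with taking maxima, so the theorem will reduce to the case $\alpha=1$, $Q\geq0$. The three lemmas of this section are proved under the following assumption.
\begin{itemize}
\item[(A)] $Q\geq0$, $E[Q]<\infty$, and $\eta(du)=E\left[\sum_{j\geq1}C_j\,1(\log C_j\in du)\right]$ is a nonarithmetic probability measure on $\mathbb{R}$ with finite mean $\mu>0$.
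\end{itemize}
We use Blackwell's theorem on the whole line (\cite{Blackwell}; see also Section~XI.9 of \cite{Feller}). It states that, for any nonarithmetic probability measure $\eta$ with finite mean $\mu>0$, the measure $\nu=\sum_{n\geq0}\eta^{*n}$ is finite on bounded sets and, for every $s>0$,
\begin{equation} \label{eq:Blackwell}
\lim_{x\to\infty}\nu((x,x+s])=s/\mu,\qquad \lim_{x\to-\infty}\nu((x,x+s])=0.
\end{equation}
In particular, $b=\sup_x\nu((x,x+1])$ is finite.

\begin{lemma} \label{L.Renewal}
Under (A), the function $h(t)=t\sum_{{\bf i}\in U}P(\Pi_{\bf i}>t)$ is bounded on $(0,\infty)$, tends to $1/\mu$ as $t\to\infty$, and tends to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
By independence and induction on $n$, $E\left[\sum_{{\bf i}\in\mathbb{N}_+^n}\Pi_{\bf i}\,1(\log\Pi_{\bf i}\in du)\right]=\eta^{*n}(du)$. Hence
$$h(e^x)=\int_{(x,\infty)}e^{x-u}\,\nu(du)=\int_0^\infty e^{-s}\,\nu((x,x+s])\,ds.$$
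As $\nu((x,x+s])\leq b(1+s)$, the claims follow from \eqref{eq:Blackwell} and dominated convergence.
\end{proof}

\medskip

For any function $X$ of the vectors with $0\leq X<\infty$ a.s., the independence of $X_{\bf i}$ and $\Pi_{\bf i}$ gives
\begin{equation} \label{eq:Mean}
t\,E\left[\sum_{{\bf i}\in U}1(\Pi_{\bf i}X_{\bf i}>t)\right]=E[Xh(t/X)],\qquad t>0.
\end{equation}
Taking $X=Q$, we see that a.s.\ only finitely many of the scores $\Pi_{\bf i}Q_{\bf i}$ exceed any positive level, and that
\begin{equation} \label{eq:Upper}
tP(R>t)\leq E[Qh(t/Q)]\leq c,\qquad\text{where } c=E[Q]\sup h.
\end{equation}

The contestants at the root are $Y_0=Q$ and $Y_j=C_jR_j$, $j\geq1$. Only finitely many of them exceed any positive level, so their supremum $R$ is attained. Define the sequence of \emph{losers} $(L_j)_{j\geq0}$ by replacing the first largest term of $(Y_j)_{j\geq0}$ with zero. Counting the contestants above $t>0$ in two ways gives
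\begin{equation} \label{eq:Local}
1(R>t)-\sum_{j\geq1}1(C_jR_j>t)=1(Q>t)-\sum_{j\geq0}1(L_j>t).
\end{equation}
The next lemma sums this identity over the tree.

\begin{lemma} \label{L.Count}
Under (A), for every $t>0$,
\begin{equation} \label{eq:Exact}
tP(R>t)=E[Qh(t/Q)]-\sum_{j\geq0}E[L_jh(t/L_j)].
\end{equation}
Moreover, $\sum_{j}E[L_j]\leq E[Q]$ and
\begin{equation} \label{eq:H}
\lim_{t\to\infty}tP(R>t)=H\triangleq\frac{1}{\mu}\Bigg(E[Q]-\sum_{j\geq0}E[L_j]\Bigg).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_{{\bf i},j}$ be the losers at node ${\bf i}$. Identity \eqref{eq:Local} at that node, with level $t/\Pi_{\bf i}$, reads
$$1(\Pi_{\bf i}R_{\bf i}>t)-\sum_{j\geq1}1(\Pi_{({\bf i},j)}R_{({\bf i},j)}>t)=1(\Pi_{\bf i}Q_{\bf i}>t)-\sum_{j\geq0}1(\Pi_{\bf i}L_{{\bf i},j}>t),$$
and this is trivially true if $\Pi_{\bf i}=0$. All terms vanish unless ${\bf i}$ or one of its descendants has a score above $t$, which happens for finitely many ${\bf i}$. When we sum over ${\bf i}$, the left side therefore telescopes, leaving
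$$1(R>t)=\sum_{{\bf i}\in U}1(\Pi_{\bf i}Q_{\bf i}>t)-\sum_{j\geq0}\sum_{{\bf i}\in U}1(\Pi_{\bf i}L_{{\bf i},j}>t).$$
The first sum has finite mean and dominates the second. Taking expectations and using \eqref{eq:Mean} gives \eqref{eq:Exact}.

Now let $t\to\infty$. By Lemma~\ref{L.Renewal}, $E[Qh(t/Q)]\to E[Q]/\mu$. Since the left side of \eqref{eq:Exact} is nonnegative, Fatou's lemma yields $\sum_jE[L_j]\leq E[Q]<\infty$. Dominated convergence in \eqref{eq:Exact} then gives \eqref{eq:H}.
\end{proof}

\medskip

For the positivity of $H$, put
$$W=\sum_{j\geq1}C_j,\qquad \Lambda=\sum_{j\geq1}C_j\log(W/C_j).$$
Under (A) we have $E[W]=1$, and every term of $\Lambda$ is nonnegative.

\begin{lemma} \label{L.Positive}
Under (A), if $E[Q]>0$ and $E[\Lambda]<\infty$, then $H>0$.
\end{lemma}

\begin{proof}
For $0<p<1$, let $\{\xi_{\bf i}\}$ be i.i.d.\ Bernoulli$(p)$ variables, independent of everything else, and replace each $Q_{\bf i}$ with $\hat Q_{\bf i}=\xi_{\bf i}Q_{\bf i}/p$. A hat marks the objects built from the new vectors. The weights are unchanged and $E[\hat Q]=E[Q]$, so (A) still holds, with the same $\mu$, $h$ and $c$. Since $R\geq p\hat R$, Lemma~\ref{L.Count} gives
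$$H\geq p\hat H=\frac{p}{\mu}\Bigg(E[Q]-\sum_{j\geq0}E[\hat L_j]\Bigg).$$
It is thus enough to show that $\sum_jE[\hat L_j]\to0$ as $p\to0$.

Given $\mathcal{F}$, the contestants $\hat Y_0=\xi_\emptyset Q/p$ and $\hat Y_j=C_j\hat R_j$, $j\geq1$, are independent. With $z_0=Q$ and $z_j=cC_j$ for $j\geq1$, they satisfy, for each $t>0$,
\begin{equation} \label{eq:Small}
P(\hat Y_j\geq t\,|\,\mathcal{F})\leq z_j/t\qquad\text{and}\qquad\lim_{p\to0}P(\hat Y_j\geq t\,|\,\mathcal{F})=0.
\end{equation}
Indeed, for $j=0$ the probability equals $p\,1(Q\geq pt)$. For $j\geq1$ use \eqref{eq:Upper}: for every $s>0$,
$$sP(\hat R>s)\leq E[\hat Qh(s/\hat Q)]=E[Qh(ps/Q)],$$
which is at most $c$ and tends to $0$ with $p$ by Lemma~\ref{L.Renewal}.

Let $Z=\sum_jz_j=Q+cW$. Contestant $j$ can lose only if $\hat Y_k\geq\hat Y_j$ for some $k\neq j$. By the union bound, this has probability at most $1\wedge(Z/\hat Y_j)$ given $\mathcal{F}$ and $\hat Y_j$. Therefore
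\begin{equation} \label{eq:Union}
\sum_{j\geq0}E[\hat L_j]\leq\sum_{j\geq0}E[\hat Y_j\wedge Z]=E\Bigg[\sum_{j\geq0}\int_0^ZP(\hat Y_j\geq t\,|\,\mathcal{F})\,dt\Bigg].
\end{equation}
By \eqref{eq:Small}, the integrand tends to $0$ and is at most $1\wedge(z_j/t)$. This bound does not depend on $p$, and since $x\log(Z/x)\leq Z-x$,
\begin{align*}
\sum_{j\geq0}\int_0^Z\left(1\wedge\frac{z_j}{t}\right)dt&=Z+\sum_{j\geq0}z_j\log\frac{Z}{z_j}\\
&=Z+Q\log\frac{Z}{Q}+cW\log\frac{Z}{cW}+c\Lambda\;\leq\;2Z+c\Lambda.
\end{align*}
The last expression has finite mean, so the right side of \eqref{eq:Union} tends to $0$ by dominated convergence.
\end{proof}

\medskip

We can now deduce Theorem~3.4 of \cite{JO15}.

\begin{theo}[Jelenkovi\'c and Olvera-Cravioto] \label{T.Main}
Let $R$ be given by \eqref{eq:R}, where $N\in\mathbb{N}\cup\{\infty\}$, the $C_i$ are nonnegative, and $Q$ is real with $P(|Q|>0)>0$. Assume that, for some $j\geq1$, the measure $P(\log C_j\in du,\,C_j>0,\,N\geq j)$ is nonzero and nonarithmetic. Let $\alpha>0$ satisfy
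$$E[|Q|^\alpha]<\infty,\qquad E\left[\sum_{i=1}^NC_i^\alpha\right]=1,\qquad m\triangleq E\left[\sum_{i=1}^NC_i^\alpha\log C_i\right]\in(0,\infty),$$
together with one of the following conditions:
\begin{enumerate}
\item $\alpha>1$ and $E\left[\left(\sum_{i=1}^NC_i\right)^\alpha\right]<\infty$;
\item $\alpha\leq1$ and $E\left[\left(\sum_{i=1}^NC_i^{\alpha/(1+\epsilon)}\right)^{1+\epsilon}\right]<\infty$ for some $0<\epsilon<1$.
\end{enumerate}
Then $t^\alpha P(R>t)\to H$ and $t^\alpha P(R<-t)\to0$ as $t\to\infty$, where $0\leq H<\infty$ and
\begin{align*}
H&=\frac{1}{m}\int_0^\infty v^{\alpha-1}\left(P(R>v)-E\left[\sum_{i=1}^N1(C_iR_i>v)\right]\right)dv\\
&=\frac{1}{\alpha m}\,E\left[(Q^+)^\alpha\vee\bigvee_{i=1}^N(C_iR_i^+)^\alpha-\sum_{i=1}^N(C_iR_i^+)^\alpha\right].
\end{align*}
The constant $H$ is positive if and only if $P(Q>0)>0$.
\end{theo}

\begin{remarks}
(a) Conditions 1 and 2 serve to guarantee $E[\Lambda]<\infty$; Section~\ref{S.LlogL} shows what happens without them. (b) The negative part of $Q$ matters only for the left tail.
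\end{remarks}

\begin{proof}
Since $R\geq Q$, we have $t^\alpha P(R<-t)\leq E[|Q|^\alpha1(|Q|>t)]\to0$.

For the right tail, replace $Q$ with $(Q^+)^\alpha$ and each $C_i$ with $C_i^\alpha$. This turns $R$ into $(R^+)^\alpha$, $\alpha$ into $1$, and $m$ into $\mu=\alpha m$. The two expressions for $H$ keep their values (substitute $t=v^\alpha$ in the first). Conditions 1 and 2 both become
\begin{equation} \label{eq:Beta}
E[S^{1/\beta}]<\infty,\qquad\text{where } S=\sum_{i\geq1}C_i^\beta,
\end{equation}
with $\beta=1/\alpha$ or $\beta=1/(1+\epsilon)$, so that $0<\beta<1$ in either case. We work with the new variables from now on.

Assumption (A) holds. Indeed, $\eta$ is nonarithmetic, since any lattice carrying it would also carry $\log C_j$ on $\{C_j>0,\,N\geq j\}$. Its mean $\mu$ is an absolutely convergent integral, since $\log x\leq x^{1-\beta}/(1-\beta)$ bounds the negative part by $E[S]/(1-\beta)$. Hence Lemma~\ref{L.Count} gives $tP(R>t)\to H\in[0,\infty)$.

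By the same lemma, the right side of \eqref{eq:Local} is absolutely integrable with respect to $P\otimes dt$ on $t>0$, with integral $\mu H$. Apply Fubini's theorem to the left side. Taking the expectation first gives the first expression for $H$. Integrating in $t$ first gives $R-\sum_jC_jR_j$, where $\sum_jC_jR_j\leq R+\sum_jL_j<\infty$ a.s., and hence the second expression.

Finally, if $Q=0$ a.s., then $R=0$ and $H=0$. Otherwise, the same bound on the logarithm and $W\leq S^{1/\beta}$ give
$$(1-\beta)\Lambda\leq\sum_{j\geq1}C_j(W/C_j)^{1-\beta}=W^{1-\beta}S\leq S^{1/\beta}.$$
Thus $E[\Lambda]<\infty$ by \eqref{eq:Beta}, and $H>0$ by Lemma~\ref{L.Positive}.
\end{proof}

\section{The $L\log L$ condition} \label{S.LlogL}

The proof of Theorem~\ref{T.Main} is complete. In this section we observe that the bound $\sum_jE[L_j]\leq E[Q]$ also gives the converse of Lemma~\ref{L.Positive}.

\begin{cor} \label{C.LlogL}
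In Theorem~\ref{T.Main}, omit conditions 1 and 2, with the understanding that $E\left[\sum_{i=1}^NC_i^\alpha|\log C_i|\right]<\infty$. Then both limits and both expressions for $H$ remain valid, and $H>0$ if and only if
$$P(Q>0)>0\qquad\text{and}\qquad E\left[\left(\sum_{i=1}^NC_i^\alpha\right)\log^+\left(\sum_{i=1}^NC_i^\alpha\right)\right]<\infty.$$
\end{cor}

\begin{proof}
Reduce to (A) as before. Once (A) was verified, the limits and the expressions for $H$ were obtained without \eqref{eq:Beta}. Since $\Lambda=W\log W-\sum_jC_j\log C_j$, the conditions $E[W\log^+W]<\infty$ and $E[\Lambda]<\infty$ are equivalent. Sufficiency is therefore Lemma~\ref{L.Positive}.

Conversely, let $H>0$. Then $P(Q>0)>0$, and there is $a>0$ such that $P(R>t)\geq a/t$ for all $t\geq1$. By \eqref{eq:Local}, $\sum_{j\geq0}1(L_j>t)\geq\sum_{j\geq1}1(C_jR_j>t)-1$. Integrating over $0<t<W$ and conditioning on $\mathcal{F}$, we obtain
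$$\sum_{j\geq0}E[L_j\,|\,\mathcal{F}]\geq\sum_{j\geq1}\int_{C_j}^W\frac{aC_j}{t}\,dt-W=a\Lambda-W.$$
Lemma~\ref{L.Count} now gives $aE[\Lambda]\leq E[Q]+1<\infty$.
\end{proof}

\end{document}
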